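\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\Large On the independent flats of gammoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We prove the conjecture of Geelen, Gerards and Whittle that a gammoid of
rank 4 has a three-point plane unless it is the union of two skew long lines.
More generally, we show that a simple gammoid of rank $r$ has an independent
flat of rank greater than $r/2$ unless it is a direct sum of long lines.
The same holds for any simple matroid, representable or not, whose minors of
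rank 3 are gammoids. The bound is sharp in every rank.
\end{abstract}

\section{Introduction}

This paper is about the {\it independent flats} of a configuration of points,
that is, the flats which contain only as many points as are needed to span
them. They first appeared in the Sylvester--Gallai theorem, by which a finite
non-collinear set in the real plane determines a line with exactly two points.

We use the language of matroids \cite{O}. The flats of rank 1, 2 and 3 are
called points, lines and planes. A line is {\it long} if it has at least three
points, and two lines are {\it skew} if their union has rank 4.

Motzkin \cite{Mo} noticed that the obvious analogue of the Sylvester--Gallai
theorem in space is false: two skew long lines determine no three-point plane.
He proved instead that some plane always consists of a line and one more
point. Hansen \cite{H} extended this to all dimensions. From his theorem
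Bonnice and Edelstein \cite{BE} deduced that a simple real-representable
matroid of rank $r$ has an independent flat of rank $\lceil r/2\rceil$. The
direct sums of long lines have no larger ones. There are other configurations
of even rank with this property, and their classification is an open problem
even for $r=4$ (see \cite[Section 3]{GGW}).

An important class of real-representable matroids comes from graphs. Let $E$
and $X$ be two sets of vertices of a finite directed graph, and define the rank
of $W\subset E$ as the largest number of vertex-disjoint directed paths from
$W$ to $X$. The matroids on $E$ arising in this way are called
{\it gammoids} \cite{Ma,IP}.

Geelen, Gerards and Whittle recently applied Motzkin's theorem to gammoids in
their work on matroid minors. They conjectured \cite[Conjecture 3.2]{GGW} that
for gammoids Motzkin's example is the only one:
{\it a gammoid of rank $4$ without three-point planes is the union of two skew
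long lines.}

We prove this conjecture together with its extension to all ranks: {\it a
simple gammoid of rank $2k$ without independent flats of rank $k+1$ is a direct
sum of $k$ long lines.} This describes the equality case of the
Bonnice--Edelstein bound for gammoids. It also gives the best possible bound
$\lfloor r/2\rfloor+1$ for the connected simple gammoids of any rank $r\ge 3$.

The proofs use neither graphs nor coordinates. We need only an inequality for
a sum over the flats of rank 2, and the fact that it remains valid after
deletions and contractions. The matroids with this property, which we call
thin, are introduced in the next section. The idea of lifting information from
a contraction of small rank is well known in this subject. It was used by Kelly
\cite{K} and, for general minor-closed classes, by Geelen and Kroeker \cite{GK}.

In Section 3 we extend Hansen's theorem to thin matroids and prove the
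conjecture. Section 4 deals with the higher ranks. We end with examples showing
that neither the bound nor the constant in the defining inequality can be
improved.

\section{Gammoids and thin matroids}

All matroids are finite. A simple matroid will be called {\it thin} if each of
its simple minors $P$ of rank 3 satisfies the inequality
\begin{equation}\label{thin}
\sum_{m}(|m|-2)\le |P|-3,
\end{equation}
where the sum is taken over the lines $m$ of $P$, and $|P|$ is the number of
points. All terms of the sum are non-negative. By definition the simple minors
of a thin matroid are thin.

We will use three classical facts about gammoids. Recall that a gammoid is
{\it strict} if $E$ can be taken to be the whole vertex set of the graph.

1) Every minor of a gammoid is a gammoid \cite{Ma,IP}.

2) Every gammoid of rank 3 is strict (Ingleton and Piff \cite{IP}).

3) In a strict gammoid the function defined recursively by
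$$
\alpha(W)=|W|-\rk W-\sum_{F\subsetneq W,\ F \text{ a flat}}\alpha(F)
$$
is non-negative on all subsets $W$ (Mason \cite{Ma}).

\begin{prop}\label{gam}
A simple matroid whose minors of rank $3$ are gammoids is thin. In particular,
every simple gammoid is thin.
\end{prop}
{\bf Proof.} Let $P$ be a simple gammoid of rank 3. The function $\alpha$
vanishes on the empty set and on the points, and it equals $|m|-2$ on a line
$m$. Thus (\ref{thin}) is the inequality $\alpha(P)\ge 0$, which holds by 2)
and 3). The second claim follows from 1). \eop

We will apply (\ref{thin}) in two forms, one adapted to a point and the other
to a line.

\begin{lemma}\label{point}
Let $P$ be a thin matroid of rank $3$, and let $p$ be a point lying on exactly
$d$ lines. Then
$$
\sum_{m\not\ni p}(|m|-2)\le d-2.
$$
\end{lemma}
{\bf Proof.} Every other point is on exactly one line through $p$. These lines
therefore contribute $|P|-1-d$ to the sum in (\ref{thin}). \eop

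\begin{lemma}\label{line}
Let $L$ be a line of a thin matroid $P$ of rank $3$, and let $Y$ be the set of
points outside $L$. For $a\in L$ let $k_a$ be the number of lines through $a$
other than $L$. Then for any non-empty $A\subset L$
\begin{equation}\label{ka}
\sum_{a\in A}k_a\ge (|A|-1)|Y|+1.
\end{equation}
In particular, all points of $P$, with at most one exception, lie on two-point
lines.
\end{lemma}
{\bf Proof.} The lines through $a$ other than $L$ divide $Y$ into $k_a$ parts,
so they contribute $|Y|-k_a$ to the sum in (\ref{thin}). Different points of
$L$ give different lines. Adding the contribution of $L$ we get
$$
|L|-2+\sum_{a\in A}(|Y|-k_a)\le |L|+|Y|-3,
$$
which is (\ref{ka}). Now suppose that two points $a,b$ lie on long lines only,
and let $L$ be the line joining them. Then $k_a\le |Y|/2$ and $k_b\le |Y|/2$,
which contradicts (\ref{ka}) for $A=\{a,b\}$. \eop

Let us fix the notation for contractions. For a flat $D$ of a simple matroid
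$M$ we denote by $M_D$ the simplification of $M/D$. We regard the points of
$M_D$ as subsets of $M$: they are the sets $G\setminus D$, where $G\supset D$
is a flat of rank $\rk D+1$. The flats of $M_D$ of rank $j$ correspond to the
flats of $M$ of rank $\rk D+j$ containing $D$. When $D=\{a\}$ we write $M_a$.

Two standard properties of the closure $\cl$ will be needed.

(i) Suppose that $G$ and $G\cup\{b\}$ are flats and $b\notin G$. Then $b$ is a
coloop of $G\cup\{b\}$, so $K\cup\{b\}$ is a flat for every flat $K\subset G$.

(ii) If $A\cup B$ is independent, then $\cl A\cap\cl B=\cl(A\cap B)$.

\section{Ordinary hyperplanes and three-point planes}

A hyperplane of a simple matroid of rank $r$ is called {\it ordinary} if it has
the form $F\cup\{e\}$, where $F$ is a flat of rank $r-2$. Hansen's theorem
\cite{H} says that real-representable matroids have ordinary hyperplanes. For
thin matroids this can be seen directly, with no assumption of
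representability.

\begin{theorem}\label{ord}
Every thin matroid $M$ of rank $r\ge 2$ has an ordinary hyperplane.
\end{theorem}
{\bf Proof.} Choose flats $F\subset H$ of ranks $r-2$ and $r-1$ for which the
set $T=H\setminus F$ is as small as possible. Suppose that $T$ has two distinct
elements $t,t'$, and let $B$ be a basis of $F$. Since $M$ is simple, the
fundamental circuit of $t'$ with respect to $B\cup\{t\}$ contains some
$b\in B$. Put $D=\cl(B\setminus\{b\})$.

The matroid $M_D$ has rank 3. The elements $t,t'$ belong to two different
points of $M_D$, and both of these points are subsets of $T$. By Lemma
\ref{line} one of them, say $X$, lies on a two-point line $\{X,Z\}$. Then
$D\cup Z\subset D\cup Z\cup X$ are flats of ranks $r-2$ and $r-1$, and
$|X|<|T|$. This contradiction shows that $|T|=1$. \eop

The argument of Bonnice and Edelstein \cite{BE} now gives the following.

\begin{cor}\label{half}
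A thin matroid of rank $r$ has an independent flat of rank $\lceil r/2\rceil$.
\end{cor}

Indeed, this is clear for $r\le 1$. Otherwise take an ordinary hyperplane
$F\cup\{e\}$. By induction $F$ contains an independent flat $I$ of rank
$\lceil r/2\rceil-1$, and $I\cup\{e\}$ is a flat by (i).

We turn to the rank 4. For use in the next section we need to know not only
that a three-point plane exists, but also where to find it.

\begin{theorem}\label{four}
Let $M$ be a thin matroid of rank $4$ on the set $E$, and let $L\cup\{e\}$ be
an ordinary plane in which the line $L$ is long. If $\rk(E\setminus L)\ge 3$,
then among any three points of $L$ at least one lies in a three-point plane.
\end{theorem}
{\bf Proof.} Let $A\subset L$ consist of three points, and suppose that none of
them lies in a three-point plane. We first use the contraction $M_e$ to select
a point $a\in A$, and then obtain a contradiction in $M_a$.

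Since $L\cup\{e\}$ is a plane, $L$ can be viewed as a line of $M_e$. The
remaining points of $M_e$ correspond to the lines of $M$ through $e$ which are
not contained in $L\cup\{e\}$. Let $Y$ be the set of these lines. Their union
is $E\setminus L$, so $|Y|\ge 2$.

For $a\in A$ the set $\{a,e\}$ is a line of $M$. Let $\mathcal P_a$ be the set
of planes containing it, other than $L\cup\{e\}$, and let
$k_a=|\mathcal P_a|$. For $P\in\mathcal P_a$ denote by $y(P)\ge 1$ the number
of lines from $Y$ contained in $P$. Then
\begin{equation}\label{sums}
\sum_{P\in\mathcal P_a}y(P)=|Y|,\qquad \sum_{a\in A}k_a\ge 2|Y|+1,
\end{equation}
where the inequality is Lemma \ref{line} for $M_e$.

Call a point $x\in P\setminus\{a,e\}$ {\it $a$-free} if $\{a,x\}$ is a line of
$M$. Let $\sigma(P)$ be the number of $a$-free points of $P$ if this number is
0 or 1, and put $\sigma(P)=2$ otherwise. We claim that
\begin{equation}\label{claim}
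\sum_{a\in A}\ \sum_{P\in\mathcal P_a}(\sigma(P)-1)\ge 4.
\end{equation}

If $y(P)=1$, then $P=m\cup\{a\}$ for some $m\in Y$. The line $m$ is long,
because $P$ is not a three-point plane. All points of $m\setminus\{e\}$ are
$a$-free, so $\sigma(P)=2$. If $y(P)\ge 2$ we use only that $\sigma(P)\ge 0$.
In both cases
\begin{equation}\label{local}
\sigma(P)-1\ge 3-2y(P).
\end{equation}
By (\ref{sums}) the sum in (\ref{claim}) is therefore at least
$3(2|Y|+1)-6|Y|=3$.

Assume that it equals 3. Then $\sum k_a=2|Y|+1<3|Y|$, so some plane has
$y(P)\ge 2$. Moreover, (\ref{local}) is always an equality, so every such plane
has $y(P)=2$ and $\sigma(P)=0$.

Consider such a plane $P\in\mathcal P_a$, and let $z=|P|-2$. Apart from
$\{a,e\}$, it has two lines through $e$ and at most $z/2$ lines through $a$.
Lemma \ref{line} for the line $\{a,e\}$ of $P$ gives $2+z/2\ge z+1$, that is
$z\le 2$. Hence both lines from $Y$ contained in $P$ have two points.

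Thus the set $Y'$ of two-point lines from $Y$ is not empty. As we have seen, a
line from $Y'$ cannot lie in a plane with $y(P)=1$. It follows that for each
$a\in A$ the planes from $\mathcal P_a$ divide $Y'$ into pairs. In the
restriction of $M_e$ to $L\cup Y'$ none of the three points of $A$ then lies on
a two-point line. This contradicts Lemma \ref{line} and proves (\ref{claim}).

By (\ref{claim}) we can choose $a\in A$ with
$$
\sum_{P\in\mathcal P_a}\sigma(P)\ge k_a+2.
$$
Some plane $P_0\in\mathcal P_a$ has $\sigma(P_0)=2$; let $x_1,x_2$ be two of
its $a$-free points. The set $S$ of $a$-free points of all the other planes
from $\mathcal P_a$ has at least $k_a$ elements.

Now pass to $M_a$. Each $a$-free point of $M$ is a one-element point of $M_a$,
and so is $e$. There are exactly $k_a+1$ lines of $M_a$ through $e$. Consider
the lines of $M_a$ which join $x_1$ or $x_2$ to a point of $S$. The line
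through $x_1$ and $x_2$ corresponds to $P_0$; it contains $e$ and no point of
$S$. Therefore none of our lines passes through $e$, and none contains both
$x_1$ and $x_2$.

All these lines are long, since a two-point line $\{x_i,s\}$ would give the
three-point plane $\{a,x_i,s\}$ of $M$. So if such a line $m$ contains $t$
points of $S$, then
$$
|m|-2\ge\max(1,t-1)\ge t/2.
$$
Each point of $S$ lies on exactly two of the lines, one through $x_1$ and one
through $x_2$. Summing up we obtain
$$
\sum_{m\not\ni e}(|m|-2)\ge |S|\ge k_a.
$$
But by Lemma \ref{point} this sum is at most $k_a-1$. \eop

\begin{cor}\label{conj}
A thin matroid of rank $4$ has a three-point plane unless it is the union of
two skew long lines. In particular, the conjecture of Geelen, Gerards and
Whittle is true.
\end{cor}
{\bf Proof.} Suppose that there is no three-point plane. By Theorem \ref{ord}
there is an ordinary plane $L\cup\{e\}$, and $L$ must be long. By Theorem
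\ref{four} the set $L'=E\setminus L$ has rank at most 2, so it is a line skew
to $L$. It is long because $L'\cup\{a\}$ is a plane for any $a\in L$.

The simplification of a gammoid has the same lattice of flats, and it is thin
by Proposition \ref{gam}. This gives the second statement. \eop

\section{Independent flats in higher rank}

We are going to reduce the general case to the rank 4 by contraction. The
difficulty is that a point of the contraction may consist of many elements, so
that a three-point plane need not come from an independent flat. The next lemma
shows how to deal with two such points at once, provided that the contracted
flat is a direct sum of long lines. By a {\it transversal} of such a sum we
mean a set consisting of one point of each line.

\begin{lemma}\label{lift}
Let $D$ be a flat of a thin matroid $M$ which is a direct sum of $s\ge 0$ long
lines, and let $X,X'$ be points of $M_D$. Then there are a transversal $I$ of
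$D$ and elements $x\in X$, $x'\in X'$ such that $I\cup\{x\}$ and $I\cup\{x'\}$
are flats of $M$.
\end{lemma}
{\bf Proof.} For $s=0$ the statement is trivial. Otherwise write $D=D'\cup L$,
where $L$ is one of the lines and $D'$ is the union of the others.

The set $D'$ is a flat, and $L$ is a line of $M_{D'}$ all of whose points have
one element. The flats $D\cup X$ and $D\cup X'$ define two planes of $M_{D'}$
containing $L$. By Lemma \ref{line}, in each of these planes at most one point
fails to lie on a two-point line. Since $|L|\ge 3$, some $b\in L$ lies on a
two-point line in both planes. Thus $M_{D'}$ has points $X_1\subset X$ and
$X_1'\subset X'$ for which
$$
D'\cup X_1\cup\{b\}\quad\text{and}\quad D'\cup X_1'\cup\{b\}
$$
are flats of $M$.

By induction there are a transversal $I'$ of $D'$ and elements $x\in X_1$,
$x'\in X_1'$ such that $I'\cup\{x\}$ and $I'\cup\{x'\}$ are flats. They are
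contained in the flats $D'\cup X_1$ and $D'\cup X_1'$ respectively. By (i) they
remain flats when $b$ is added, so we can take $I=I'\cup\{b\}$. \eop

We can now prove our main result.

\begin{theorem}\label{main}
A thin matroid $M$ of rank $2k\ge 2$ has no independent flat of rank $k+1$ if
and only if it is a direct sum of $k$ long lines. In particular, this holds for
all simple gammoids.
\end{theorem}
{\bf Proof.} An independent flat contains at most one point of any long line,
so the condition is sufficient. We prove its necessity by induction on $k$, the
case $k=1$ being obvious.

Let $k\ge 2$, and let $F\cup\{e\}$ be an ordinary hyperplane given by Theorem
\ref{ord}. If $F$ contained an independent flat of rank $k$, then by (i) we
could add $e$ to it. So by induction $F$ is a direct sum of long lines
$L_1,\ldots,L_{k-1}$. Denote by $Y$ the complement of $F$, and put
$D_i=F\setminus L_i$. Each $D_i$ is a flat of rank $2k-4$. We claim that
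\begin{equation}\label{rank}
\rk(D_i\cup Y)\le \rk D_i+2,\qquad i=1,\ldots,k-1.
\end{equation}

Suppose that this fails for some $i$, and write $D=D_i$. The matroid $M_D$ is
thin and has rank 4. Since $F$ and $F\cup\{e\}$ are flats, the elements of
$L_i\cup\{e\}$ are one-element points of $M_D$, and they form an ordinary plane
with the long line $L_i$. The points of $M_D$ outside $L_i$ are those contained
in $Y$, and by our assumption they have rank at least 3. Theorem \ref{four}
gives a three-point plane of $M_D$ with the points $\{a\},X,X'$, where
$a\in L_i$. Hence
$$
G=D\cup X\cup X'\quad\text{and}\quad G\cup\{a\}
$$
are flats of $M$.

Take $I$, $x$ and $x'$ as in Lemma \ref{lift}, and extend $I$ to a basis $B$ of
$D$. The set $B\cup\{x,x',a\}$ is independent. Any element $z$ of
$\cl(I\cup\{x,x'\})$ lies in $G$, and hence in $D\cup X$ or in $D\cup X'$. In
the first case (ii) shows that
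$$
z\in\cl(I\cup\{x,x'\})\cap\cl(B\cup\{x\})=\cl(I\cup\{x\})=I\cup\{x\}.
$$
In the second case $z\in I\cup\{x'\}$ for the same reason. Therefore
$I\cup\{x,x'\}$ is a flat, and by (i) so is $I\cup\{x,x',a\}$. The latter is
independent and has $(k-2)+3=k+1$ elements. This contradiction proves
(\ref{rank}).

Now choose a basis of $M$ consisting of two points of each $L_i$ and two points
$y_1,y_2\in Y$. By (\ref{rank}) we have $Y\subset\cl(D_i\cup\{y_1,y_2\})$ for
every $i$. These flats are spanned by subsets of the chosen basis, and by (ii)
their intersection is $\cl\{y_1,y_2\}$. Thus $Y$ has rank 2, and $M$ is the
direct sum of $F$ and the line $Y$.

Finally, $Y$ is long. Otherwise its union with a transversal of $F$ would be an
independent flat of rank $k+1$. \eop

\begin{cor}\label{comp}
Let $M$ be a simple gammoid, or more generally a thin matroid, of rank $r$.
Suppose that exactly $c$ of its connected components are not long lines. Then
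$M$ has an independent flat of rank at least $(r+c)/2$. In particular, if $M$
is connected and $r\ge 3$, then it has an independent flat of rank
$\lfloor r/2\rfloor+1$.
\end{cor}
{\bf Proof.} A component of rank $\rho$ which is not a long line has an
independent flat of rank $\lfloor\rho/2\rfloor+1\ge(\rho+1)/2$. This follows
from Corollary \ref{half} for odd $\rho$ and from Theorem \ref{main} for even
$\rho$. In each of the other components take one point. The union of these
flats is an independent flat of $M$. \eop

\section{Concluding remarks}

The bound $\lfloor r/2\rfloor+1$ is attained by a connected simple gammoid for
every $r\ge 3$. Start with the direct sum of $k\ge 2$ three-point lines, which
is a gammoid, and add a point $p$ in general position. In the graph this
amounts to adding a vertex with an arc to each vertex of the target set $X$,
which we take of size $2k$. We get a connected gammoid of rank $2k$, whose
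independent flats have at most $k+1$ points. Contracting $p$ gives a connected
simple gammoid of rank $2k-1$. It is covered by $k$ long lines, so its
independent flats have at most $k$ points.

The right-hand side of (\ref{thin}) cannot be replaced by $|P|-2$. Consider the
matroid of the root system $A_{2k}$ with $k\ge 2$, that is, the cycle matroid
of the complete graph $K_{2k+1}$. It is connected and has rank $2k$. Its
independent flats are the matchings, so they have at most $k$ points. On the
other hand, its simple minors of rank 3 are restrictions of $M(K_4)$. The sum
in (\ref{thin}) equals $4=|P|-2$ for $M(K_4)$ itself, while its proper
restrictions of rank 3 satisfy (\ref{thin}).

For $k=2$ this example is the Desargues configuration. The root systems $B_4$,
$F_4$ and $H_4$ have no three-point planes either, since their Coxeter graphs
contain no three pairwise non-adjacent vertices. We do not classify all real
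configurations with this property, and that problem remains open. Corollary
\ref{conj} shows that each of them, apart from two skew lines, has a minor of
rank 3 which violates (\ref{thin}).

\end{document}
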